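# Turaev–Viro invariants, boundedly many colors and Dehn filling

Claude

*Autonomous unpublished manuscript*

**Abstract.** Detcherry, Kalfagianni and Yang expressed the $r$-th Turaev–Viro invariant of the complement of an $n$-component link as a sum of about $(r/2)^n$ squared values of colored Jones polynomials. We show that, at the root of unity of the Chen–Yang conjecture, the exponential growth of this sum is determined by boundedly many terms, whose positions are prescribed by algebraic data independent of $r$. For knots these are terms of the original sum. For arbitrary links they are terms of the same sum written in the basis of a generic Dehn filling. For long fillings the lowest colors suffice, up to an error in the growth rate that tends to zero. It follows that the Chen–Yang conjecture for all hyperbolic link complements is a consequence of the volume conjecture for closed manifolds with fixed colors. Finally, we show that the Turaev–Viro invariant of a knot complement is, up to polynomial factors, a single colored Jones value of a satellite link.

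## 1. Introduction

Throughout, $r=2m+1$ is odd, $A=e^{\pi\mathrm i/r}$, $q=A^2$ and $t=A^4$. For a link $L\subset S^3$ with $n$ components, we write $TV_r(L)$ for the Turaev–Viro invariant of $S^3\smallsetminus L$ at $q$. For links, the conjecture of Chen and Yang reads as follows.

**Conjecture 1.1** [CY]. *If $L$ is hyperbolic, then $\frac{2\pi}{r}\log TV_r(L)\to\mathrm{Vol}(S^3\smallsetminus L)$.*

Detcherry, Kalfagianni and Yang [DKY, Theorem 1.1] proved that

$$TV_r(L)=2^{n-1}(\eta_r')^2\sum_{1\le\mathbf b\le m}|J_{L,\mathbf b}(t)|^2,\qquad \eta_r'=\frac{2\sin(2\pi/r)}{\sqrt r}.\tag{1.1}$$

They deduced Conjecture 1.1 for the figure-eight knot and the Borromean rings. In both cases the one term $\mathbf b=(m,\dots,m)$ accounts for the growth, and they asked whether this term recovers the volume of every hyperbolic link [DKY, Question 1.7]. Later work treats Whitehead chains [Wo], fundamental shadow links [BDKY], twist knots [CZ], and long fillings of fundamental shadow link complements [MWYY, Sh]. These papers locate the dominant terms by analyzing explicit formulas for the family at hand.

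Here we locate dominant terms for every link, with no hypothesis on its geometry.

### 1.1. Sums with boundedly many terms

A *multi-slope* is a tuple $\mathbf s=(s_1,\dots,s_n)$ of primitive vectors of $\mathbb Z^2$, written in meridian–longitude coordinates. Let $L(\mathbf s)$ be the resulting closed manifold. Let $Z_r(\mathbf s,\mathbf b)$ be the absolute value of the $SO(3)$ Reshetikhin–Turaev invariant of $L(\mathbf s)$, with the core of the $j$-th solid torus carrying the color of dimension $b_j$. When all the $s_j$ are meridians, $Z_r(\mathbf s,\mathbf b)=\eta_r'|J_{L,\mathbf b}(t)|$. For any $\mathbf s$, formula (1.1) is equivalent to

$$TV_r(L)=2^{n-1}\sum_{1\le\mathbf b\le m}Z_r(\mathbf s,\mathbf b)^2.\tag{1.2}$$

In the statements below, all sums are restricted to $1\le\mathbf b\le m$.

**Theorem 1.2.** *Let $L$ be any link in $S^3$. There is a non-zero polynomial $\Delta_L$ on $(\mathbb R^2)^n$, which is a product of multilinear forms, such that the following hold for every multi-slope $\mathbf s$.*

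1. *There is a finite set $\Theta\subset[0,\frac12]^n$, with all $e^{2\pi\mathrm i\theta_j}$ algebraic for $\theta\in\Theta$, such that for every $\delta>0$,*
$$TV_r(L)=e^{o(r)}\sum_{\operatorname{dist}(\mathbf b,\,r\Theta)\le\delta r}Z_r(\mathbf s,\mathbf b)^2 .$$
2. *If $\Delta_L(\mathbf s)\ne0$, then there is a constant $C$ such that*
$$TV_r(L)=e^{o(r)}\sum_{\operatorname{dist}(\mathbf b,\,r\Theta)\le C}Z_r(\mathbf s,\mathbf b)^2 .$$

The set $\Theta$ does not depend on $r$, and it is constructed from the recursion relations of the colored Jones polynomials alone. Part (1) applies in particular to (1.1). For knots, (1.1) itself can always be cut down to boundedly many terms.

**Theorem 1.3.** *For every knot $K$ there are a constant $C$ and a non-zero polynomial $D\in\mathbb Z[q,x]$ with the following property. Let $W_r$ be the set of colors within distance $C$ of $\frac r{2\pi}|\arg\alpha|$ for some non-zero root $\alpha$ of $D(e^{2\pi\mathrm i/r},x)$. Then*
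$$TV_r(K)=e^{o(r)}\sum_{b\in W_r}|J_{K,b}(t)|^2 .$$

### 1.2. Long Dehn fillings and the volume conjecture

The growth rate of the Turaev–Viro invariants does not increase under Dehn filling [DK]. The next theorem is an inequality in the opposite direction. Put $N(\mathbf s)=\min_j|s_j|$ and $\sigma(\mathbf s)=(s_1/|s_1|,\dots,s_n/|s_n|)$.

**Theorem 1.4.**

1. *For every link $L$ and every $\varepsilon>0$ there is a constant $C$ such that, whenever $|\Delta_L(\sigma(\mathbf s))|\ge\varepsilon$ and $r\ge C$,*
$$TV_r(L)\le r^n\,e^{Cr/N(\mathbf s)}\sum_{b_j\le C|s_j|\ \text{for all } j}Z_r(\mathbf s,\mathbf b)^2 .$$
2. *For every knot $K$ there is a constant $C$ with the following property. For every slope $s$ with $|s|\ge C$ there is $C_s$ such that, for $r\ge C_s$,*
$$TV_r(K)\le r\,e^{Cr\log|s|/|s|}\sum_{b\le C_s}Z_r(s,b)^2 .$$

**Corollary 1.5.** *Let $\mathbf s^k$ be multi-slopes with $N(\mathbf s^k)\to\infty$. If $n\ge2$, assume that $\Delta_L(\sigma(\mathbf s^k))$ stays away from $0$. Then there are constants $C_k$ such that*
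$$\lim_{k\to\infty}\ \limsup_{r\to\infty}\frac{4\pi}r\log\max_{1\le\mathbf b\le C_k}Z_r(\mathbf s^k,\mathbf b)=\limsup_{r\to\infty}\frac{2\pi}r\log TV_r(L),$$
*and the same holds with $\liminf$ on both sides.*

*In particular, let $L$ be hyperbolic. If $\frac{4\pi}r\log Z_r(\mathbf s,\mathbf b)\to\mathrm{Vol}(L(\mathbf s))$ for all sufficiently long $\mathbf s$ and all fixed $\mathbf b$, then Conjecture 1.1 holds for $L$.*

The last hypothesis is the real part of [WY, Conjecture 1.1] at cone angle $2\pi$, where the metric on the closed manifold $L(\mathbf s)$ is smooth.

### 1.3. A single colored Jones value

Let $\bar K$ be the mirror image of a knot $K$. Let $K^\sharp$ be the link formed by two zero-framed parallel copies of $K\#\bar K$ and a small circle around both. We write $\|\cdot\|$ for the simplicial volume.

**Theorem 1.6.** *There are universal constants $c,C>0$ such that for every knot $K$ and every odd $r\geq 3$,*
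$$c\,r^2\,TV_r(K)\le|J_{K^\sharp,m}(t)|\le C\,r^4\,TV_r(K).$$
*Moreover, $\|K^\sharp\|=2\|K\|$.*

Thus Conjecture 1.1 for $K$ is equivalent to a positive answer to the simplicial volume version of [DKY, Question 1.7] for $K^\sharp$.

The strongest statement one would want for a hyperbolic link is that the term $\mathbf b=(m,\dots,m)$ of (1.1) suffices and gives the volume. We do not prove this. Our results locate the growth without evaluating it, and they give no new case of Conjecture 1.1. We also cannot remove the core colors in Theorem 1.4, or replace $1/N$ by the rate $1/N^2$ suggested by [NZ].

### 1.4. Organization

Section 2 recalls the surgery formula and shows that the characteristic variety of a link is isotropic. Section 3 proves Theorem 1.2(1). Section 4 proves Theorem 1.2(2), Theorem 1.4 and Corollary 1.5. Section 5 proves Theorems 1.3 and 1.6.

The characteristic variety was introduced in [Ga], and its relation to the growth of solutions was studied in [GG]. Our exponential weights are in the spirit of Combes and Thomas [CT]. Detcherry [De] used Newton polygons of peripheral relations to prove finiteness of skein modules of Dehn fillings, and Section 4 is a quantitative counterpart of that idea.

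## 2. Preliminaries

### 2.1. Reshetikhin–Turaev invariants of Dehn fillings

We use the skein theory of [BHMV], normalized as in [DKY, Section 2.1]. Let $e_i$ be the Chebyshev elements of the skein module of the solid torus. Put $\epsilon_i=(-1)^{i-1}e_{i-1}$ for $i\geq 1$, and extend to $i\in\mathbb Z$ by $\epsilon_{-i}=-\epsilon_i$. Give $L$ the zero framing, and set
$$J(\mathbf b)=\langle\epsilon_{b_1},\dots,\epsilon_{b_n}\rangle_L\in\mathbb Z[q^{\pm1}],\qquad\mathbf b\in\mathbb Z^n .$$
At our root of unity, $|J(\mathbf b)|=|J_{L,\mathbf b}(t)|$ for positive colors.

Let $[i]=(q^i-q^{-i})/(q-q^{-1})$ and $\zeta=-A$, so that $\zeta^r=1$ and $\zeta^2=q$. The following standard rules hold inside any bracket.

* We have $\epsilon_{r-i}=-\epsilon_i$. Hence $J$ is a function on $(\mathbb Z/r)^n$, odd in each variable.
* Raising the framing by one multiplies $\epsilon_i$ by $\zeta^{i^2-1}$.
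* A meridian colored $\epsilon_j$ multiplies $\epsilon_i$ by $[ij]/[i]$.
* The Kirby color is $\sum_{i=1}^m[i]\epsilon_i$.

Let $x_j$ be multiplication by $q^{b_j}$, and let $y_j$ be the shift $b_j\mapsto b_j+1$. For $v=(v_1,\dots,v_n)$ with $v_j=(\alpha_j,\beta_j)\in\mathbb Z^2$, put $E_v=\prod_jx_j^{\alpha_j}y_j^{\beta_j}$.

**Lemma 2.1.** *For each $\mathbf s$ there is a unitary operator $U$ on functions on $(\mathbb Z/r)^n$, preserving oddness in each variable, such that*
$$Z_r(\mathbf s,\mathbf b)=\eta_r'|UJ(\mathbf b)|\qquad\text{and}\qquad UE_vU^{-1}=\zeta^{a(v)}E_{Gv}.$$
*Here $G\in SL_2(\mathbb Z)^n$ and $a:\mathbb Z^{2n}\to\mathbb Z$ are independent of $r$, and $a$ is additive modulo $2$. For a suitable choice of the signs of the $s_j$, the exponent of $y_j$ in $E_{Gv}$ is $\det(s_j,v_j)$.*

*Proof.* We treat one component at a time. Put
$$\mathcal Ff(b)=r^{-1/2}\sum_{i\bmod r}q^{bi}f(i),\qquad\mathcal Gf(b)=\zeta^{b^2}f(b).$$
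By the rules above, performing surgery with framing $a$ and coloring the meridian by $\epsilon_b$ replaces an odd function $f$ by $\mathcal F\mathcal G^af$, up to a factor of modulus one. A slope $a_1-1/(a_2-\cdots-1/a_k)$ is realized by surgery on a chain, and the last meridian of the chain is the core of the filling. So we take $U=\mathcal F\mathcal G^{a_k}\cdots\mathcal F\mathcal G^{a_1}$, and $U=1$ for the meridian.

Conjugation by $\mathcal F$ sends $(x,y)$ to $(y,x^{-1})$, and conjugation by $\mathcal G$ sends $(x,y)$ to $(x,\zeta^{-1}x^{-1}y)$. Since $yx=\zeta^2xy$, this gives the formula for $UE_vU^{-1}$.

Finally, $\mathcal F\mathcal G^a$ acts on exponents by $(\alpha,\beta)\mapsto(-\beta,\alpha-a\beta)$. It follows that $Gs=\pm(1,0)$, which proves the last claim. ∎

Formula (1.2) follows from (1.1) and the unitarity of $U$. We write $g_r=UJ$. This function is non-zero, because $J(1,\dots,1)=1$.

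The folding map $\mathbb R^n\to[0,r/2]^n$, given by reduction modulo $r$ and sign changes, preserves $|g_r|$ and does not increase distances. We may therefore work with colors in $\mathbb Z^n$ and fold at the end.

### 2.2. The characteristic variety

In this subsection $q$ is at first an indeterminate. Let $\mathbb T$ be the algebra over $\mathbb C[q^{\pm1}]$ spanned by the $E_v$, and let $I\subset\mathbb T$ be the annihilator of $J$. For $P\in\mathbb T$, let $\bar P$ be the commutative Laurent polynomial obtained by setting $q=1$.

The *characteristic variety* $X\subset(\mathbb C^*)^{2n}$ is the zero set of the ideal $\bar I=\{\bar P:P\in I\}$. It is defined over $\mathbb Q$. Put
$$\omega=\sum_jd\log x_j\wedge d\log y_j .$$

We use two known theorems.

* **Holonomicity** ([GL1, Theorem 1], with the closure properties in [GL2]). The $\mathbb C(q)$-span of $\{E_vJ:|v|\le d\}$ has dimension $O(d^n)$.
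* **Gabber's theorem** [Gab, Theorem II]. Let $B$ be a flat $\mathbb C[h]/(h^2)$-algebra with $B/hB$ commutative and Noetherian. Let $\mathcal M$ be a finitely generated $B$-module that is flat over $\mathbb C[h]/(h^2)$. Then the radical of the annihilator of $\mathcal M/h\mathcal M$ is closed under the Poisson bracket of $B/hB$.

**Proposition 2.2.** *We have $\dim X\le n$, and $\omega$ vanishes on the smooth locus of $X$.*

*Proof.* The module $\mathcal M=\mathbb TJ$ is torsion free over $\mathbb C[q^{\pm1}]$, and
$$\mathcal M/(q-1)\mathcal M=\mathbb C[x^{\pm1},y^{\pm1}]/\bar I .$$
The elements $E_vJ$ with $|v|\le d$ span a free $\mathbb C[q^{\pm1}]$-module of rank $O(d^n)$. Their images in the quotient therefore span a space of dimension $O(d^n)$, so $\dim X\le n$.

Now apply Gabber's theorem with $h=q-1$ to $\mathbb T/h^2\mathbb T$ and $\mathcal M/h^2\mathcal M$. The Poisson bracket is, up to sign, that of $\omega$. Hence the tangent spaces of $X$ at smooth points are coisotropic. They have dimension at most $n$, so they are Lagrangian. ∎

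Return to the roots of unity. For $P\in I$, the operator $UPU^{-1}$ annihilates $g_r$. As $r\to\infty$ we have $q\to1$ and $\zeta\to-1$. By Lemma 2.1, the coefficients of $UPU^{-1}$ converge to those of $\bar P\circ\Phi$, where $\Phi$ is the automorphism of the variety $(\mathbb C^*)^{2n}$ defined by $\Phi^*E_v=(-1)^{a(v)}E_{Gv}$. This automorphism preserves $\omega$, so Proposition 2.2 also holds for $X_{\mathbf s}=\Phi^{-1}(X)$.

We will also need the following elementary lemma. See [Pu] for a sharper statement.

**Lemma 2.3.** *Let $\mathfrak a$ be an ideal of complex Laurent polynomials with no common zero on the torus $\{\log|z|=w\}$. Then $\mathfrak a$ contains an element $1+\sum_vc_vz^v$ with $\sum_v|c_v|e^{\langle w,v\rangle}<\frac14$.*

*Proof.* After rescaling, we may assume $w=0$. Let $P_i$ generate $\mathfrak a$. On the unit torus, $F=\sum|P_i|^2$ is a positive function, and it agrees with a Laurent polynomial in $\mathfrak a$. The Fourier series of the smooth function $1/F$ converges absolutely. Multiply $F$ by a sufficiently long partial sum of this series. ∎

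## 3. The dominant angles

Fix $\mathbf s$, and consider
$$\Lambda=\{(x,|y|):(x,y)\in X_{\mathbf s},\ |x_1|=\dots=|x_n|=1\}\subset(S^1)^n\times\mathbb R_{>0}^n .$$
This set is semialgebraic over $\mathbb Q$. We refer to [BCR] for the dimension theory of such sets.

**Lemma 3.1.** *We have $\dim\Lambda\le n$.*

*Proof.* Let $Y\to X_{\mathbf s}$ be a resolution of singularities. By Proposition 2.2, $\omega$ pulls back to zero on $Y$.

The part of $Y$ where all $|x_j|=1$ maps semialgebraically onto $\Lambda$. This map has a smooth section over some smooth piece $S\subset\Lambda$ with $\dim S=\dim\Lambda$. Pulling back $\operatorname{Im}\omega$ by the section, we see that $\sum_jd\arg x_j\wedge d\log|y_j|$ vanishes on $S$. This form is symplectic on $(S^1)^n\times\mathbb R^n_{>0}$, so $\dim S\le n$. ∎

**Lemma 3.2.** *Let $\psi$ be a smooth real function on $\mathbb R^n/\mathbb Z^n$, and let $\mathbf b_r$ maximize $|g_r(\mathbf b)|e^{-r\psi(\mathbf b/r)}$. If $u$ is a limit point of $\mathbf b_r/r$ in $\mathbb R^n/\mathbb Z^n$, then $(e^{2\pi\mathrm iu},e^{\nabla\psi(u)})\in\Lambda$.*

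*Proof.* Pass to a subsequence along which $\mathbf b_r/r\to u$. Put $\xi=\nabla\psi(u)$ and
$$h_r(\mathbf k)=g_r(\mathbf b_r+\mathbf k)/g_r(\mathbf b_r).$$
By maximality, $|h_r(\mathbf k)|\le e^{\langle\xi,\mathbf k\rangle+o(1)}$ for each fixed $\mathbf k\in\mathbb Z^n$. Along a further subsequence, $h_r$ converges pointwise to a function $h$ with $h(0)=1$ and $|h(\mathbf k)|\le e^{\langle\xi,\mathbf k\rangle}$.

For $P\in I$, evaluate $UPU^{-1}g_r=0$ at $\mathbf b_r+\mathbf k$, divide by $g_r(\mathbf b_r)$, and pass to the limit. We find that $h$ is annihilated by the constant coefficient operator $(\bar P\circ\Phi)(e^{2\pi\mathrm iu},y)$.

Suppose the conclusion fails. Then these Laurent polynomials in $y$ have no common zero on $\{\log|y|=\xi\}$. Lemma 2.3 gives a relation
$$h(0)+\sum_\beta c_\beta h(\beta)=0\qquad\text{with}\qquad\sum_\beta|c_\beta|e^{\langle\xi,\beta\rangle}<\tfrac14,$$
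which contradicts $h(0)=1$. ∎

*Proof of Theorem 1.2(1).* For $0<\varepsilon<\frac12$, $x\in(S^1)^n$, and $a\in\mathbb C^n$ with all $|a_j|<1$, put
$$\rho_j(x_j)=\frac{1+\varepsilon\operatorname{Re}(a_jx_j)}{1-\varepsilon\operatorname{Re}(a_jx_j)},\qquad \psi_{a,\varepsilon}(u)=\sum_j\int_0^{u_j}\log\rho_j(e^{2\pi\mathrm i\tau})\,d\tau .$$
The function $\log\rho_j$ changes sign under $x_j\mapsto-x_j$, so $\psi_{a,\varepsilon}$ is periodic. Also $|\psi_{a,\varepsilon}|\le3n\varepsilon$.

Let $\mathcal E$ be the semialgebraic set of triples $(x,\varepsilon,a)$ with $(x,\rho(x))\in\Lambda$. Once $x$, $\rho(x)$ and $\varepsilon$ are given, each $a_j$ lies on a real line. By Lemma 3.1,
$$\dim\mathcal E\le n+1+n .$$
The parameter $a$ ranges over an open set of dimension $2n$. Hence we can fix $a\in\mathbb Q(\mathrm i)^n$ whose fiber $\mathcal E_a$ has dimension at most $1$.

The frontier of a non-empty semialgebraic set has smaller dimension than the set. So the closure of $\mathcal E_a$ meets $\{\varepsilon=0\}$ in a finite set. This finite set is semialgebraic over $\mathbb Q$, so its points have algebraic coordinates. Write it as $\{e^{2\pi\mathrm i\theta}:\theta\in\Theta\}$ with $\Theta\subset\mathbb R^n/\mathbb Z^n$.

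Fix $\delta>0$. By compactness, for all small $\varepsilon$, every $u$ with $(e^{2\pi\mathrm iu},\varepsilon)\in\mathcal E_a$ lies within $\delta/2$ of $\Theta$. Apply Lemma 3.2 to $\psi_{a,\varepsilon}$. For all large $r$, the maximizer $\mathbf b_r$ lies within $\delta r$ of $r\Theta$, and
$$|g_r(\mathbf b_r)|\ge e^{-6n\varepsilon r}\max|g_r| .$$
Since $\varepsilon$ can be taken arbitrarily small, the statement follows from (1.2) after folding $\Theta$ into $[0,\frac12]^n$. ∎

## 4. A maximum principle for Dehn fillings

### 4.1. The polynomial $\Delta_L$

Let $\mathcal A\subset\mathbb R^{2n}$ be the amoeba of $X$, that is, its image under the coordinatewise map $\log|\cdot|$. The following lemma refines Bergman's description [Be] of an amoeba at infinity.

**Lemma 4.1.** *The set $\mathcal A$ lies within a bounded distance of a finite union of rational Lagrangian subspaces of $\mathbb R^{2n}$.*

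*Proof.* Take a resolution $Y\to X$, and a smooth compactification $\bar Y$ whose boundary has simple normal crossings. Near a point of $\bar Y$, let $z_1,\dots,z_k$ be local equations of the boundary divisors through it. Each of the $2n$ coordinate functions is a unit times a monomial in the $z_i$. Let $a_i\in\mathbb Z^{2n}$ be the vector of exponents of $z_i$.

On a small neighborhood of the point, the map to $\mathcal A$ equals $\sum_ia_i\log|z_i|+O(1)$. The double residue of $\omega$ along $z_i=z_{i'}=0$ is the symplectic product of $a_i$ and $a_{i'}$. This residue vanishes by Proposition 2.2. Thus the $a_i$ span a rational isotropic subspace, which we extend to a rational Lagrangian one. Finitely many such neighborhoods cover $\bar Y$. ∎

Call these subspaces $W_1,\dots,W_p$, and fix an integral basis of each. Let $s_j^\perp$ be the vector in the $j$-th summand of $(\mathbb R^2)^n$ that satisfies $\langle s_j^\perp,v\rangle=\det(s_j,v_j)$. Define
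$$\Delta_L(\mathbf s)=\prod_{k=1}^p\det(W_k,s_1^\perp,\dots,s_n^\perp).$$
Every Lagrangian subspace is transverse to one of the $2^n$ coordinate Lagrangian subspaces [Ar, §41]. So each factor is a non-zero multilinear form.

### 4.2. The estimate

For a tuple $\sigma$ of unit vectors and $\xi\in\mathbb R^n$, put $w(\sigma,\xi)=\sum_j\xi_j\sigma_j^\perp$. For $\mathbf b\in\mathbb R^n$, put
$$\|\mathbf b\|_{\mathbf s}=\Big(\sum_jb_j^2/|s_j|^2\Big)^{1/2}.$$

**Proposition 4.2.** *Let $\Omega\subset(S^1)^n$ be compact and let $\lambda>0$. Suppose that $\lambda w(\sigma,\xi)\notin\mathcal A$ for all $\sigma\in\Omega$ and all $\xi$ with $|\xi|=1$. Then there are $R$ and $r_0$ such that, whenever $\sigma(\mathbf s)\in\Omega$, $r\ge r_0$, $\mathbf c\in\mathbb R^n$ and $\mathbf b\in\mathbb Z^n$,*
$$|g_r(\mathbf b)|\le e^{\lambda\|\mathbf b-\mathbf c\|_{\mathbf s}}\max_{\|\mathbf b'-\mathbf c\|_{\mathbf s}\le R}|g_r(\mathbf b')| .$$

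*Proof.* The points $\lambda w(\sigma,\xi)$ form a compact set disjoint from $\mathcal A$. At each of them apply Lemma 2.3 to $\bar I$, and lift the result to an element $P=1+\sum_vc_v(q)E_v$ of $I$. The inequality in that lemma is an open condition, so finitely many such $P$ suffice. Since $q\to1$, there is $r_0$ such that, for $r\geq r_0$ and every $(\sigma,\xi)$, one of these operators satisfies
$$\sum_v|c_v(q)|\,e^{\lambda\langle w(\sigma,\xi),v\rangle}<\tfrac13 .\tag{4.1}$$
Let $B$ bound $|v|$ for all exponents that occur in these operators, and choose $R$ with $e^{\lambda B^2/(2R)}\le2$.

The function $g_r$ is bounded and non-zero, so $|g_r(\mathbf b)|e^{-\lambda\|\mathbf b-\mathbf c\|_{\mathbf s}}$ attains a positive maximum on $\mathbb Z^n$, say at $\mathbf b'$. It suffices to show that $\|\mathbf b'-\mathbf c\|_{\mathbf s}\le R$.

Suppose not. Put $z=((b_j'-c_j)/|s_j|)_j$, $\xi=z/|z|$ and $\sigma=\sigma(\mathbf s)$. By Lemma 2.1, $UE_vU^{-1}$ is the shift by $\pi(v)=(\det(s_j,v_j))_j$, followed by multiplication by a function of modulus one. This shift moves $z$ by $d=(\det(\sigma_j,v_j))_j$, where $|d|\le B$. Moreover,
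$$|z+d|\le|z|+\langle\xi,d\rangle+\frac{|d|^2}{2|z|}\le|z|+\langle w(\sigma,\xi),v\rangle+\frac{B^2}{2R}.$$
By maximality,
$$|g_r(\mathbf b'+\pi(v))|\le2e^{\lambda\langle w(\sigma,\xi),v\rangle}|g_r(\mathbf b')| .$$
Choose $P$ satisfying (4.1), and evaluate $UPU^{-1}g_r=0$ at $\mathbf b'$. We obtain $|g_r(\mathbf b')|\le\frac23|g_r(\mathbf b')|$, a contradiction. ∎

Let $\Omega_\varepsilon=\{\sigma:|\Delta_L(\sigma)|\ge\varepsilon\}$. For $\sigma\in\Omega_\varepsilon$ and $|\xi|=1$, the vector $w(\sigma,\xi)$ lies in no $W_k$. By compactness, its distance from $\bigcup_kW_k$ is bounded below by a positive constant. Lemma 4.1 then shows that **Proposition 4.2 applies to $\Omega_\varepsilon$ for some $\lambda$**.

*Proof of Theorem 1.2(2).* We have $\sigma(\mathbf s)\in\Omega_\varepsilon$ for some $\varepsilon>0$. Apply Proposition 4.2 with $\mathbf c=r\theta$ for each $\theta\in\Theta$, and put $C=R\max_j|s_j|$. Then
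$$\max_{\operatorname{dist}(\mathbf b,\,r\Theta)\le\delta r}|g_r(\mathbf b)|\le e^{\lambda\delta r}\max_{\operatorname{dist}(\mathbf b,\,r\Theta)\le C}|g_r(\mathbf b)| .$$
Neither $\lambda$ nor $C$ depends on $\delta$. Use part (1) and let $\delta\to0$. ∎

*Proof of Theorem 1.4.* (1) Apply Proposition 4.2 to $\Omega_\varepsilon$ with $\mathbf c=0$. For $1\le\mathbf b\le m$ we have $\|\mathbf b\|_{\mathbf s}\le\sqrt n\,r/(2N(\mathbf s))$. Since $2^{n-1}m^n\le r^n$, formula (1.2) gives
$$TV_r(L)\le r^ne^{\lambda\sqrt n\,r/N(\mathbf s)}\max_{1\le b_j\le R|s_j|}Z_r(\mathbf s,\mathbf b)^2 .\tag{4.2}$$

(2) Put $N=|s|$ and $\sigma=s/N$. We show that, for large $N$, there is $\lambda=O(\log N)$ with $\pm\lambda\sigma^\perp\notin\mathcal A$. Proposition 4.2 with $\Omega=\{\sigma\}$ then gives (4.2) for this $\lambda$, which is the statement.

By Proposition 2.2 there is a non-zero $p\in\bar I$. Its set of exponents is finite, so there is $\gamma>0$ with the following property: for every unit vector $w$, the exponents $v$ at which $\langle w,v\rangle$ is within $\gamma$ of its maximum are collinear. Hence, for $w=\pm\sigma^\perp$ and $\log|z|=\lambda w$,
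$$p(z)=z^{v_0}\big(f(z^e)+O(e^{-\gamma\lambda})\big).$$
Here $v_0$ maximizes $\langle w,\cdot\rangle$, the vector $e$ is primitive, and $f$ is a polynomial with $f(0)\ne0$. The pair $(e,f)$ belongs to a finite list that depends only on $p$.

For large $N$ we have $s\ne\pm e$, and so $|\langle w,e\rangle|\ge1/N$. Suppose that $\lambda$ is at distance at least $1$ from $\log|\alpha|/\langle w,e\rangle$ for every root $\alpha$ of $f$. Then $\log|z^e|$ differs from each $\log|\alpha|$ by at least $1/N$, and therefore $|f(z^e)|\ge cN^{-\deg f}$.

For the two signs of $w$ together, this condition excludes a set of $\lambda$ of bounded measure. So it is satisfied by some $\lambda\in[C'\log N,\,2C'\log N]$. If $C'$ and $N$ are large, the error term is smaller than $cN^{-\deg f}$, and $p$ has no zero on either torus. ∎

*Proof of Corollary 1.5.* By (1.2), $Z_r(\mathbf s,\mathbf b)^2\le TV_r(L)$ for every $\mathbf b$. Theorem 1.4 gives the reverse inequality for growth rates, up to an error that tends to $0$ as $k\to\infty$. This proves the first statement.

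Sequences $\mathbf s^k$ as in the statement exist, because $\Delta_L\neq0$ and the directions of long primitive vectors are dense in $S^1$. If $L$ is hyperbolic, then $L(\mathbf s^k)$ is hyperbolic for large $k$, and its volume tends to $\mathrm{Vol}(S^3\smallsetminus L)$ [Th, NZ]. The second statement follows. ∎

## 5. Knots

### 5.1. Proof of Theorem 1.3

We take $s$ to be the meridian, so that $g_r=J$. Since $\bar I\ne0$, there is an operator
$$P=\sum_{j=0}^da_j(q,x)y^j\in I,\qquad a_j\in\mathbb Z[q,x],\qquad a_0a_d\ne0,\qquad\bar P\ne0 .$$
Let $j_-$ and $j_+$ be the smallest and the largest index with $a_j(1,x)\ne0$.

Let $\Theta\subset\mathbb R/\mathbb Z$ be the set from Theorem 1.2(1). Enlarge it by the angles of the zeros of $a_{j_\pm}(1,x)$ on the unit circle, and make it symmetric under $\theta\mapsto-\theta$. Let $k(b)\in[0,r/2]$ be the distance from $b$ to $r\Theta$ in $\mathbb R/r\mathbb Z$. There are $c,\nu>0$ such that
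$$|a_{j_\pm}(1,q^b)|\ge c\,(k(b)/r)^\nu .$$

**Step 1: reduction to $k(b)\le r^{1-\eta}$.** The function $\phi(k)=k\log(er/k)$, with $\phi(0)=0$, is increasing and concave on $[0,r]$, and $\phi'(k)=\log(r/k)$. Let $b$ maximize $|J(b)|e^{-\lambda\phi(k(b))}$, and put $k=k(b)$. We claim that $k\le r^{1-\eta}$ for suitable constants $\lambda,\eta>0$ and all large $r$.

Suppose that $k>r^{1-\eta}$ and that a nearest point of $r\Theta$ lies to the left of $b$. The other case is the same, with $j_-$ in place of $j_+$. For $|j|\le d$ we have $k(b+j)\le k+j$. By maximality and concavity,
$$|J(b+j)|\le(r/k)^{\lambda j}|J(b)| .$$
Evaluate $PJ=0$ at $b-j_+$. The coefficients with $j>j_+$ are $O(1/r)$, and the others are bounded. Dividing by $|J(b)|$, we get
$$c\,(k/r)^\nu\le C_1(k/r)^\lambda+C_1r^{-1}(r/k)^{\lambda d},$$
where $C_1$ does not depend on $\lambda$.

Choose $\lambda>\nu$ with $C_12^{\nu-\lambda}<c/2$. Then choose $\eta\in(0,1)$ with $\eta(\lambda d+\nu)<1$. Since $2\le r/k<r^\eta$, the inequality fails for large $r$. This proves the claim.

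It follows that, for $0<\delta<\frac12$,
$$\max_{k(b)\le\delta r}|J(b)|\le e^{\lambda r\delta\log(e/\delta)}\max_{k(b)\le r^{1-\eta}}|J(b)| .$$
By Theorem 1.2(1), letting $\delta\to0$,
$$TV_r(K)=e^{o(r)}\max_{k(b)\le r^{1-\eta}}|J(b)|^2 .\tag{5.1}$$

**Step 2: reduction to $W_r$.** Let $D$ be the product of $a_0a_d$ and the integral minimal polynomials of the numbers $e^{2\pi\mathrm i\theta}$, $\theta\in\Theta$. Put $C=d+2$.

At $q=e^{2\pi\mathrm i/r}$, the leading coefficients in $x$ of $a_0$ and $a_d$ have modulus at least $r^{-O(1)}$. Hence $|a_0(q,q^b)|$ and $|a_d(q,q^b)|$ are at least $r^{-O(1)}$, unless $b$ is within distance $1$, modulo $r$, of $\frac r{2\pi}\arg\alpha$ for a non-zero root $\alpha$ of $D(q,x)$.

Start from the colors within distance $C$ of a point $r\theta$, and move outward in either direction. Each new color either folds into $W_r\cup\{0\}$, or is determined by the recursion from the previous $d$ colors with a loss of at most $r^{O(1)}$. Recall that $J(0)=0$. After at most $r^{1-\eta}$ steps we obtain
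$$\max_{k(b)\le r^{1-\eta}}|J(b)|\le e^{O(r^{1-\eta}\log r)}\max_{b\in W_r}|J(b)| .$$
Together with (5.1) and (1.1), this proves the theorem. ∎

### 5.2. Proof of Theorem 1.6

Color both parallel copies of $K\#\bar K$ by $\epsilon_m$. This is the same as coloring one copy by
$$\epsilon_m^2=\epsilon_1+\epsilon_3+\dots+\epsilon_{r-2}.$$
The bracket of $K\#\bar K$ colored $\epsilon_j$ is $|J(j)|^2/[j]$, and the small circle contributes the factor $[jm]/[j]$. For odd $j$ we have $\sin(2\pi jm/r)=\sin(\pi j/r)$. Therefore
$$|J_{K^\sharp,m}(t)|=\sum_{\substack{1\le j\le r-2\\ j\text{ odd}}}w_j\,|J_{K,j}(t)|^2,\qquad w_j=\frac{[jm]}{[j]^2}=\frac{\sin(2\pi/r)}{4\sin(\pi j/r)\cos^2(\pi j/r)} .$$
All the weights are positive, and $c'/r\le w_j\le C'r$ for universal constants $c',C'>0$. Folding maps the odd colors $1,3,\dots,r-2$ bijectively onto $\{1,\dots,m\}$. Since $(\eta_r')^2$ is comparable to $r^{-3}$, the inequalities follow from (1.1).

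The exterior of $K^\sharp$ is the union of the exterior of $K\#\bar K$ and two copies of the product of a pair of pants with a circle. By the additivity of simplicial volume [So], $\|K^\sharp\|=2\|K\|$. ∎
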